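\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title{Tropical Cellular Resolutions via Row and Column Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathcal P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\inV}{\operatorname{in}_V}

\begin{document}

\begin{abstract}
Block and Yu showed that a generic tropical polytope supports a minimal linear
free resolution of the Alexander dual of an initial ideal of the $2\times 2$
minors. We give a short, self-contained proof. Shortest paths determine the
initial ideal, and subtracting row and column minima from a matrix shows that
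the complex is exact.
\end{abstract}

\maketitle

\section{Introduction}

In the {\em tropical semiring} $(\RR,\oplus,\odot)$ one has
$a\oplus b=\min(a,b)$ and $a\odot b=a+b$. Both operations extend coordinatewise
to vectors. Fix points $v_1,\dots,v_r$ in the {\em tropical projective space}
$\TP^{n-1}=\RR^n/(1,\dots,1)\RR$, and write their coordinates as the rows of a
matrix $V=[v_{ij}]$. Their {\em tropical convex hull} is
$$
\P=\{(c_1\odot v_1)\oplus\cdots\oplus(c_r\odot v_r) ~:~ c_1,\dots,c_r\in\RR\}
\subset\TP^{n-1}.
$$
Develin and Sturmfels \cite{DS} decomposed $\P$ into ordinary polytopes. We
recall this cell structure in Section \ref{sect:proof}.

Let $E=[r]\times[n]$, let $S=\RR[x_{ij}:(i,j)\in E]$, and let $J\subset S$ be
generated by the $2\times2$ minors of $[x_{ij}]$. A monomial ${\bf x}^a$ has
{\em weight} $V\cdot a=\sum v_{ij}a_{ij}$. For a polynomial $f$, we write
$\inV(f)$ for the sum of its terms of largest weight, and we put
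$I=\langle \inV(f):f\in J\rangle$. As in \cite{BY}, the points are {\em generic}
if $I$ is a monomial ideal. The {\em Alexander dual} of a square free monomial
ideal $I$ is
$$
I^*=\bigcap_m \,\langle x_{ij} ~:~ x_{ij}\text{ divides } m\rangle,
$$
where $m$ runs over the minimal generators of $I$. Our purpose is to give a
simpler proof of the main theorem of \cite{BY}.

\begin{theorem}[Block and Yu]\label{thm:main}
If $v_1,\dots,v_r$ are generic, then $I$ is square free, and the cell complex
$\P$ supports a minimal linear free resolution of $I^*$.
\end{theorem}

The proof in \cite{BY} passes through a triangulation of a product of two
simplices. It uses the description of $J$ as a toric ideal, the theorem of
Sturmfels relating initial complexes to regular triangulations
\cite[Theorem 8.3]{St}, total unimodularity, and a resolution theorem for simple
polyhedra from \cite{MS}. Dochtermann, Joswig, and Sanyal \cite{DJS} replaced the
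last ingredient by a study of how types vary along tropical segments, together
with a contraction of tropically convex sets. Their argument also covers
non-generic points, and Almousa, Dochtermann, and Smith \cite{ADS} extended it to
infinite coordinates. In both papers the link with $I$ still comes from the
theory of toric ideals and regular subdivisions.

Our proof needs none of these results. We attach a convex set of matrices to each
monomial. Lemma \ref{lem:paths} decides, directly from the minors, when this set
is empty. Lemma \ref{lem:retract} retracts it onto the subcomplex of $\P$ that
has to be acyclic. Apart from the definitions and basic facts on faces of
polyhedra, we only use that a contractible cell complex has the homology of a
point.

The devices in the two lemmas are classical, and our contribution is to show that
they suffice. The shortest path argument is Gallai's \cite{Ga}. It is also
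familiar from cyclic monotonicity \cite{Ro}, and Joswig and Loho \cite{JL} used
it to study the cells of tropical polytopes. The retraction is the opening step
of the Hungarian method \cite{Ku} and a form of the nearest point map in
\cite{DS}. Dress \cite{Dr} and Hirai and Koichi \cite{HK} used similar
retractions for tight spans. Checking exactness one multidegree at a time is the
method of Bayer and Sturmfels \cite{BS}.

Section \ref{sect:proof} contains the whole proof of Theorem \ref{thm:main},
followed by an example. In Section \ref{sect:generic} we verify that almost all
configurations are generic, and we explain what remains true for the others.

\section{From Matrices to Monomials}
\label{sect:proof}

We begin by recalling the cell structure of $\P$ from \cite{DS,BY}, written in
terms of matrices. For $y\in\RR^r$ and $z\in\RR^n$, put
$$
s(y,z)=[\,v_{ij}-y_i-z_j\,].
$$
These matrices form an affine space of dimension $r+n-1$, on which
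$z\in\TP^{n-1}$ is a well defined affine function. Let $Q$ be the polyhedron of
nonnegative matrices in this space, and let $Z(s)\subseteq E$ be the set of
positions where $s$ is zero. The faces of $Q$ are the convex sets
$$
Q_G=\{s\in Q ~:~ G\subseteq Z(s)\},\qquad G\subseteq E.
$$
Call $s\in Q$ {\em reduced} if it has a zero in every row and in every column,
and let $R$ be the set of reduced matrices.

The set $R$ is a union of faces. It is bounded, since $s_{ik}=s_{lj}=0$ gives
$s_{ij}+s_{lk}=v_{ij}+v_{lk}-v_{ik}-v_{lj}$. No other matrix lies in a bounded
face, since any positive constant can be added to a row or column without zeros.
Thus $R$ is the complex of bounded faces of $Q$.

All rows of $s(y,z)$ have minimum zero exactly when $y_i=\min_j(v_{ij}-z_j)$ for
all $i$, and all columns do exactly when $z=\bigoplus_i(-y_i)\odot v_i$. Hence
$s\mapsto z$ embeds $R$ in $\P$. It is onto: if $z=\bigoplus_i(-y_i)\odot v_i$,
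then subtracting the row minima from $s(y,z)$ gives a reduced matrix with the
same $z$. The {\em cells} of $\P$ are the images of the faces in $R$, and from
now on we identify $\P$ with $R$.

A cell $F$ with $s$ in its relative interior has the {\em label}
$$
m_F=\prod_{(i,j)\notin Z(s)}x_{ij},
$$
which is the least common multiple of the labels of its vertices. The complex
{\em supported on} $\P$ is the complex $\FF$ of free $S$-modules with one
generator $e_F$ for each nonempty cell, in homological degree $\dim F$ and with
the multidegree of $m_F$. Its differential is
$\partial e_F=\sum\pm(m_F/m_{F'})\,e_{F'}$, where $F'$ runs over the facets of
$F$ and the signs are those of the cellular boundary map. The augmentation sends
the generator at a vertex to its label.

We regard subsets of $E$ as bipartite graphs whose nodes are the rows and the
columns. To a closed walk $j_1,i_1,j_2,\dots,j_k,i_k,j_1$ through columns $j_l$
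and rows $i_l$ we attach the monomials
\begin{equation}\label{eq:cycle}
m'=x_{i_1j_1}x_{i_2j_2}\cdots x_{i_kj_k},\qquad
m''=x_{i_1j_2}x_{i_2j_3}\cdots x_{i_kj_1}.
\end{equation}
Then $m'-m''\in J$, because the minors allow us to swap the column indices of any
two factors. The {\em support} of a monomial is the set of positions of the
variables dividing it. The next two lemmas hold for every $V$.

\begin{lemma}\label{lem:paths}
Let $m$ be a monomial with support $G$. Then $m\notin I$ if and only if
$Q_G\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose $s=s(y,z)\in Q_G$, and let $p$ be the $0$-$1$ matrix with ones at $Z(s)$.
Take a nonzero $f=\sum c_a{\bf x}^a\in J$ whose terms have largest weight $w$.
For $t>0$, the matrix $[t^{s_{ij}-v_{ij}}]=[t^{-y_i}t^{-z_j}]$ has rank one, so
$f$ vanishes on it. Therefore
$$
\sum c_a\,t^{\,w-V\cdot a}\,t^{\,s\cdot a}=0 .
$$
Letting $t\to0$ gives $\inV(f)(p)=0$. So all of $I$ vanishes at $p$, whereas
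$m(p)=1$.

Conversely, suppose $m\notin I$. Draw an arc of length $v_{ij}$ from row $i$ to
column $j$ for every $(i,j)\in E$, and a reverse arc of length $-v_{ij}$ for
every $(i,j)\in G$. For a directed cycle, the monomial $m'$ in \eqref{eq:cycle}
divides $m$, and the length of the cycle is the weight of $m''$ minus the weight
of $m'$. This length is not negative, since otherwise $m'=\inV(m'-m'')\in I$.
Hence among the directed walks ending at a given node there is a shortest one.
Let its length be $-y_i$ for row $i$ and $z_j$ for column $j$. Extending these
walks by one arc shows that $z_j\le -y_i+v_{ij}$ on $E$ and that
$-y_i\le z_j-v_{ij}$ on $G$. This says that $s(y,z)\in Q_G$.
\end{proof}

\begin{lemma}\label{lem:retract}
If $Q_G\neq\emptyset$, then $R\cap Q_G$ is contractible.
\end{lemma}

\begin{proof}
Given $s\in Q_G$, subtract from each row its minimum, and then subtract from each
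column its minimum. Both steps are continuous, stay in $Q$, and keep all existing
zeros. So the result lies in $R\cap Q_G$, and it equals $s$ if $s$ is reduced.
Thus $R\cap Q_G$ is a retract of the convex set $Q_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:paths}, membership of a monomial in $I$ depends only on its
support. So the monomial ideal $I$ is square free.

{\em Exactness.} Fix a monomial ${\bf x}^b$, and let $G$ be the complement of its
support. The cells whose labels divide ${\bf x}^b$ are those in $R\cap Q_G$, so
the part of $\FF$ in multidegree $b$ is the cellular chain complex of
$R\cap Q_G$. Moreover,
\begin{align*}
{\bf x}^b\in I^*
&\iff {\bf x}^b\text{ shares a variable with every minimal generator of }I\\
&\iff \textstyle\prod_{(i,j)\in G}x_{ij}\notin I\\
&\iff Q_G\neq\emptyset .
\end{align*}
By Lemma \ref{lem:retract}, the complex $R\cap Q_G$ is therefore contractible if
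${\bf x}^b\in I^*$, and it is empty otherwise. Hence the augmentation has image
$I^*$, and $\FF\to I^*\to0$ is exact in every multidegree.

{\em Linearity and minimality.} Let $s=s(y,z)$ lie in the relative interior of a
cell $F$. If the graph $Z(s)$ had a cycle, its monomials $m'\neq m''$ would both
have weight $\sum_l(y_{i_l}+z_{j_l})$, so $m'-m''$ would lie in $I$. As $I$ is a
monomial ideal, this would give $m'\in I$, contrary to Lemma \ref{lem:paths}. So
$Z(s)$ is a forest. Removing leaves one at a time shows that the equations
$y_i+z_j=v_{ij}$ for $(i,j)\in Z(s)$ are independent. They define the affine span
of $F$, so $\dim F=r+n-1-|Z(s)|$, and
$$
\deg m_F=rn-|Z(s)|=(r-1)(n-1)+\dim F .
$$
Thus all vertex labels have the same degree, and every nonzero entry of
$\partial$ is a variable up to sign. The resolution is linear and minimal.
\end{proof}

\begin{example}
We illustrate both lemmas on the four points in $\TP^2$ from \cite{BY}:
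$$
v_1=(0,3,4),\quad v_2=(0,5,2),\quad v_3=(0,1,1),\quad v_4=(0,4,-1).
$$
For $G=\{(1,2),(2,1),(3,3)\}$, the directed cycle through column $2$, row $1$,
column $1$, row $2$, column $3$, row $3$ has length $-3+0-0+2-1+1=-1$. So $Q_G$
is empty, and $x_{12}x_{21}x_{33}\in I$ is the initial term of
$x_{12}x_{21}x_{33}-x_{11}x_{23}x_{32}$.

For $G=\{(1,1),(4,3)\}$, the retraction acts on one point of $Q_G$ as follows:
$$
\begin{bmatrix}0&3&4\\1&6&3\\0&1&1\\1&5&0\end{bmatrix}
\longmapsto
\begin{bmatrix}0&3&4\\0&5&2\\0&1&1\\1&5&0\end{bmatrix}
\longmapsto
\begin{bmatrix}0&2&4\\0&4&2\\0&0&1\\1&4&0\end{bmatrix}.
$$
The last matrix is the point $(0,1,0)$ of $\P$. It has five zeros, so it lies in
the interior of an edge, whose label is
$x_{12}x_{13}x_{22}x_{23}x_{33}x_{41}x_{42}$.
\end{example}

\section{Generic and Non-generic Points}
\label{sect:generic}

Block and Yu give several equivalent definitions of genericity, of which we have
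used one. Another is that no square submatrix $[u_{ij}]$ of $V$ is {\em
tropically singular}, meaning that the minimum of $\sum_i u_{i\sigma(i)}$ over
all permutations $\sigma$ is attained at least twice. This condition holds
outside a finite union of hyperplanes. For completeness, we check that it implies
our hypothesis.

\begin{proposition}\label{prop:generic}
If no square submatrix of $V$ is tropically singular, then $I$ is a monomial
ideal.
\end{proposition}

\begin{proof}
Let $s\in Q$. A cycle in $Z(s)$ would give two permutations with sum zero in a
square submatrix of $s$. Since $s$ is nonnegative and differs from $V$ by row and
column constants, the same submatrix of $V$ would be tropically singular. So
$Z(s)$ is a forest.

The ideal $J$ is homogeneous when ${\bf x}^a$ is graded by the row and column
sums of $a$. So $I$ is generated by initial forms $g$ of homogeneous elements of
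$J$. Suppose that a monomial ${\bf x}^a$ of such a $g$ is not in $I$. Lemma
\ref{lem:paths} gives $s\in Q$ with $s\cdot a=0$. Any monomial ${\bf x}^{a'}$ of
$g$ has the same weight and the same row and column sums as ${\bf x}^a$, so
$s\cdot a'=0$ too. Thus $a$ and $a'$ are both supported on the forest $Z(s)$.
Removing leaves shows that a matrix supported on a forest is determined by its
row and column sums, so $a'=a$. Then $g\in I$ is a nonzero scalar multiple of
${\bf x}^a$, a contradiction.
\end{proof}

\begin{remark}[Non-generic Points]
For arbitrary $V$, let $M$ be the ideal generated by the monomials in $I$. By
Lemma \ref{lem:paths} it is square free, and the exactness argument shows word
for word that $\FF$ resolves $M^*$. Distinct cells have distinct labels, so the
resolution is minimal. This recovers the non-generic version of Theorem
\ref{thm:main} found in \cite{DJS,ADS}.
\end{remark}

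\section{Conclusion}

The proof uses two properties of $J$: it vanishes on matrices of rank one, and it
contains the binomials of cycles. Block and Yu point out that tight spans of
metrics can be studied through the minors of a symmetric matrix. The retraction
is available there as well \cite{Dr}, but Lemma \ref{lem:paths} would have to
change, since the initial ideal of $\langle x_{12}^2-x_{11}x_{22}\rangle$ need
not be square free.

\end{document}
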